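\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\DA}{\mathrm{DA}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{How Tilted Can the Field Be?\\ The Exact Limits of Gains and Losses in the Boston Mechanism with a Coarse Priority Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How much can students lose from a manipulable school-choice mechanism, and how many of them can lose? We answer this question for the Boston Mechanism in markets with one priority class, independent school lotteries, and many students per school. Preferences are arbitrary, as is the mix of sincere and sophisticated students. For each student, consider the ratio of her utility under Deferred Acceptance to her utility in a Boston equilibrium. The distributions of this ratio that can arise among sophisticated students are exactly those that satisfy an explicit one-parameter family of inequalities. Among sincere students, every distribution can arise. In particular, Deferred Acceptance can raise the utility of every student in an all-sophisticated market by a factor approaching $4/3$, and no lottery over matchings can do better. Gains in the opposite direction are unbounded. The same inequalities characterize what students can gain by all becoming sincere.
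\end{abstract}

\section{Introduction}\label{sec:intro}

A district that assigns seats by lottery often has to choose between the Boston Mechanism (BM) and student-proposing Deferred Acceptance (DA). Under DA, a family can safely report its preferences. Under BM, it must weigh how much it wants a school against its chances of getting in. This hurts families that do not strategize, but it also lets the assignment respond to the intensity of preferences.

The welfare comparison is well understood at two extremes. With strict priorities and only sophisticated students, DA weakly Pareto dominates every equilibrium of BM \citep{es2006}, while sophisticated students can benefit from BM when others are sincere \citep{ps2008}. With one priority class and common ordinal preferences, symmetric equilibria of BM weakly dominate DA \citep{acy2011,miralles2009}.

\citet{bgr} study one priority class with heterogeneous preferences, and find that these rankings break down. In a random market with one-seat schools, a constant fraction of both the sincere and the sophisticated students prefer BM, a constant fraction prefer DA, and some sophisticated students would be better off sincere. Their theorems are built from small local configurations, and they determine the signs of these effects for a small share of the students. They leave open the size of the effects, the fate of the other students, and the case of large schools. Can everyone prefer DA? By how much? Is any pattern of winners and losers ruled out?

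We determine exactly which patterns are possible, in each of the two populations, when the number of schools is small relative to the number of students. Define a student's \emph{loss ratio} as her expected utility under DA divided by her expected utility in an equilibrium of BM. Our first main result, Theorem~\ref{thm:main}, states that if a share $\sigma$ of the students are sophisticated, then $F$ can be the limiting distribution of their loss ratios if and only if
\begin{equation}\label{eq:law}
\sigma\int_{(1,\infty)}\min\Bigl\{r,\ \bigl(\sqrt{r-1}+\sqrt{\beta}\bigr)^2\Bigr\}\,dF(r)\ \le\ 1+\beta
\qquad\text{for every }\beta\in[0,1].
\end{equation}
Necessity follows from a bound with an explicit error term. That bound holds for every mixed equilibrium of a finite market, and with any lottery over matchings in place of DA. Sufficiency is witnessed by DA itself.

Condition~\eqref{eq:law} has a simple consequence. The largest factor by which sophisticated students making up a share $z$ of the market can all lose from BM is
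\[
\gamma(z)=\frac{4}{z(4-z)}.
\]
Thus $\gamma(1)=4/3$ is the exact price of anarchy of BM with respect to ex-ante Pareto efficiency in these markets. It is approached by markets in which \emph{every} student prefers DA by nearly that factor, so the dominance found by \citeauthor{acy2011} can be fully reversed without any priorities. On the other hand, \eqref{eq:law} places no limit on the gains from BM: almost all students can prefer BM by an arbitrarily large factor. For sincere students there is no restriction in either direction (Theorem~\ref{thm:sincere}).

Our second main result, Theorem~\ref{thm:relative}, concerns the advantage of sincerity. In an all-sophisticated market, compare an equilibrium of BM with the outcome of BM when everyone is sincere. The possible distributions of gains are again exactly those allowed by~\eqref{eq:law}. So a collective advantage of sincerity survives in markets with many students per school, can extend to almost everyone, and is then at most $4/3$.

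The reason for these results is that BM gives each student one application per round. An application to a crowded school acts as a payment, and the odds of admission act as prices. We attach a price to each seat using the applications of the first two rounds, and the parameter $\beta$ is the exchange rate between the rounds. A sophisticated student can gain a factor $r$ only by receiving seats whose expected price is at least the integrand in~\eqref{eq:law}. Our constructions show that later rounds impose no further restriction.

Section~\ref{sec:model} presents the model. Sections~\ref{sec:absolute} and~\ref{sec:relative} contain the results on absolute and relative gains. Section~\ref{sec:drivers} discusses what drives them and where they stop, and Section~\ref{sec:conclusion} concludes. The market constructions are in Appendix~\ref{app:proofs}.

\subsection{Additional Related Literature}

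Besides \citet{bgr}, the closest work is by \citet{ilwm2017}. They call a lottery $\gamma$-approximately efficient if no other lottery raises every agent's utility by a factor $\gamma$, and they use this notion to quantify the advantage of BM over random serial dictatorship in large markets. The multiplicative yardstick, and the insight that equilibria of BM are approximately efficient by it, are theirs; see also \citet{raffles}. We add a necessary and sufficient condition on the whole distribution of gains, for limits of finite markets that include sincere students, and we show that DA attains it. To our knowledge the exact factor $4/3$ was also not known. \citet{gtv2025} prove a tight logarithmic bound, in the same sense, for the probabilistic serial mechanism.

Reading admission odds as prices goes back to \citet{hz1979} and, for BM and its relatives, to \citet{miralles2009} and \citet{acy2015}. Bounding equilibrium welfare through fixed deviations is standard in the price-of-anarchy literature \citep{roughgarden2015}. Our constructions use the fact that independent lotteries favor students with long lists, which is studied by \citet{arnosti2023}.

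Other comparisons of the two mechanisms rely on symmetry or on particular preference distributions \citep{troyan2012,fn2016,ortega2026}. Structural estimates favor BM in some districts \citep{as2018} and DA in others, where families hold mistaken beliefs \citep{knz2020}.

\section{The Model}\label{sec:model}

\paragraph{Schools, Students, and Preferences}
There are $m$ schools and $n$ students. School $s$ has $q_s\ge1$ seats. Student $i$ has von Neumann--Morgenstern utility $u_i(s)\ge0$ for school $s$, and utility $0$ for remaining unmatched. A school is \emph{acceptable} to her if $u_i(s)>0$. Every student has an acceptable school, and no student is indifferent between two acceptable schools. As in \citet{bgr}, there is one priority class and schools break ties independently. Each student draws an independent uniform number in $[0,1]$ at each school, and higher numbers have priority. Students do not see these numbers.

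\paragraph{The Two Mechanisms}
Each student submits an ordered list of schools. In round $k$ of BM, each unassigned student applies to the $k$th school on her list, if there is one. Each school permanently admits that round's applicants in lottery order until it is full. Under DA \citep{gs1962}, students also apply down their lists, but admissions are tentative: each school holds the best $q_s$ applicants it has seen and rejects the rest.

\paragraph{Sincerity and Sophistication}
A \emph{sincere} student lists her acceptable schools in order of utility. A \emph{sophisticated} student may submit any list. We write $J$ for the set of sophisticated students. An \emph{equilibrium} is a possibly mixed Nash equilibrium of BM among the students in $J$, and $U_i$ is student $i$'s expected utility in it. We have $U_i>0$, because listing an acceptable school first gives a positive chance of admission. Under DA everyone is truthful.

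\paragraph{Loss Ratios}
A \emph{random assignment} is a nonnegative matrix $x$ with $\sum_s x_{is}\le1$ and $\sum_i x_{is}\le q_s$. Every lottery over matchings defines one. Given an equilibrium, let
\[
r_i(x)=\frac{\sum_s x_{is}u_i(s)}{U_i}.
\]
The \emph{loss ratio} $r_i^{\DA}$ is $r_i(x)$ for the random assignment produced by DA. Student $i$ strictly prefers DA exactly when $r_i^{\DA}>1$.

\paragraph{Large Markets}
A \emph{large-market sequence} is a sequence of markets, each with a chosen equilibrium, along which $m/n\to0$. Nothing is assumed about individual capacities, total supply, or preferences. Let $\sigma\in(0,1]$ and let $F$ be a probability distribution on $[0,\infty)$. The pair $(\sigma,F)$ is \emph{attainable} if, along some large-market sequence, $|J|/n\to\sigma$ and the empirical distribution of $(r_i^{\DA})_{i\in J}$ converges weakly to $F$.

\section{Absolute Gains: Which Losses Are Possible}\label{sec:absolute}

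For $\beta\in[0,1]$, define
\[
c_\beta(r)=\begin{cases}0,& r\le1,\\[2pt]
\min\bigl\{r,\ (\sqrt{r-1}+\sqrt\beta)^2\bigr\},& r>1.\end{cases}
\]
This function is nondecreasing and lower semicontinuous. Condition~\eqref{eq:law} says that $\sigma\int c_\beta\,dF\le1+\beta$ for all $\beta\in[0,1]$.

\begin{theorem}[The Possible Losses of Sophisticated Students]\label{thm:main}
A pair $(\sigma,F)$ is attainable if and only if it satisfies~\eqref{eq:law}. The condition remains necessary if DA is replaced by arbitrary random assignments, and it remains sufficient if only pure equilibria are allowed.
\end{theorem}

\begin{corollary}[How Many Can Lose How Much]\label{cor:tail}
Let $z\in(0,1]$.
\begin{enumerate}
\item Suppose that $\eps=(m/n)^{1/3}<1/3$. In any equilibrium and for any random assignment $x$, if at least $zn$ sophisticated students have $r_i(x)\ge t$, then
\[
t\le\frac{1+2\eps}{1-3\eps}\cdot\frac{4}{z(4-z)}.
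\]
\item If $z$ is rational and $t<\frac4{z(4-z)}$, then there is a large-market sequence with $|J|=zn$ in which every sophisticated student has $r_i^{\DA}>t$.
\end{enumerate}
\end{corollary}

\begin{remark}
The point mass at $0$ satisfies~\eqref{eq:law}. Hence almost all students can prefer BM to DA by an arbitrarily large factor.
\end{remark}

We first illustrate the extreme case $z=1$. The example is made exact by Lemma~\ref{lem:realize} below.

\begin{example}[Everyone Can Lose a Factor of $4/3$]\label{ex:main}
Let $K$ be large and even, and let $n$ be much larger. There are $K$ \emph{prize} schools with one seat each, and $K$ \emph{middle} schools with $n/2$ seats in total. Half of the students are \emph{gamblers}. They value every prize at $n/K$, and have a tiny value for one middle school. The others are \emph{hedgers}. They value half of the prizes at $n/(2K)$, and every middle school at $1$. Small perturbations give each student a favorite prize and a favorite middle school, and all demand is spread evenly.

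Under BM, everyone applies to a prize and succeeds with probability $K/n$. The rejected students then apply to a middle school and succeed with probability about $1/2$. Every student has utility about $1$. A hedger could secure a middle school by ranking it first, but the perturbations make this slightly worse.

Under DA, a gambler enters twice as many prize lotteries as a hedger. Their chances of winning a prize become about $\frac43\cdot\frac Kn$ and $\frac23\cdot\frac Kn$, respectively. A hedger enters $K$ middle-school lotteries and a gambler enters one, so the hedgers take almost all of those seats. The utilities are about $\frac43$ for gamblers and $\frac13+1$ for hedgers.
\end{example}

The necessity of~\eqref{eq:law} rests on the following finite-market bound.

\begin{lemma}[Losses Must Be Paid For]\label{lem:bound}
Suppose that $\eps=(m/n)^{1/3}<1/3$. For every equilibrium, every random assignment $x$, and every $\beta\in[0,1]$,
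\[
\sum_{i\in J}c_\beta\bigl((1-3\eps)\,r_i(x)\bigr)\le(1+\beta)(1+2\eps)\,n.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: Demand is predictable.}
Let $N_s$ and $M_s$ be the numbers of applicants to $s$ in rounds $1$ and $2$ of the equilibrium. Let $N_s^{-i}$ and $M_s^{-i}$ be the same counts when student $i$ is deleted and all other lists and lottery numbers are kept. Deleting $i$ adds no one to the set of students rejected in round~$1$. It removes at most one student from that set, namely $i$ herself or the student who takes her seat. Therefore
\[
N_s^{-i}\le N_s,\qquad M_s^{-i}\le M_s,\qquad \sum_s(M_s-M_s^{-i})^2\le1.
\]
The Efron--Stein inequality \citep[Theorem~3.1]{blm2013} states that if $f$ is a square-integrable function of independent variables, and $f_i$ does not depend on the $i$th variable, then $\Var f\le\sum_i\E(f-f_i)^2$. Take the $i$th variable to be student $i$'s list and lottery numbers. This gives $\sum_s\Var M_s\le n$, and likewise $\sum_s\Var N_s\le n$.

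Define
\[
\bar N_s=\E N_s+\sqrt{\Var N_s/\eps}+1,\qquad
\bar M_s=\E M_s+\sqrt{\Var M_s/\eps}+1.
\]
By Chebyshev's inequality, each of the events $N_s+1\le\bar N_s$ and $M_s+1\le\bar M_s$ has probability at least $1-\eps$. By the Cauchy--Schwarz inequality and $m=\eps^3n$, both $\sum_s\bar N_s$ and $\sum_s\bar M_s$ are at most $n+\sqrt{mn/\eps}+m\le(1+2\eps)n$.

Define conservative admission probabilities for the two rounds, and a price per seat, by
\[
\pi_s=\min\Bigl\{1,\frac{q_s}{\bar N_s}\Bigr\},\qquad
\rho_s=\min\Bigl\{1,\frac{(q_s-\bar N_s)^+}{\bar M_s}\Bigr\},\qquad
P_s=\frac{\bar N_s+\beta\bar M_s}{q_s}.
\]
Then
\begin{equation}\label{eq:budget}
\sum_sq_sP_s\le(1+\beta)(1+2\eps)n.
\end{equation}

\emph{Step 2: Equilibrium bounds valuations.}
Fix $i\in J$ and put $v_s=(1-3\eps)u_i(s)/U_i$. Listing $s$ first gets her into $s$ with probability at least $(1-\eps)\pi_s$. Since this deviation is not profitable, $\pi_sv_s\le1$. Let
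\[
\theta=\max_t\rho_tv_t.
\]
If $\rho_t>0$ then $\pi_t=1$, so $\theta\le1$. We claim that
\begin{equation}\label{eq:value}
v_s\le\theta+\frac{1-\theta}{\pi_s}\qquad\text{for every school }s.
\end{equation}
This is already clear if $\pi_s=1$, if $\theta=0$, or if $v_s\le\theta$. Otherwise, let $t$ attain the maximum defining $\theta$. We have $t\ne s$ because $\rho_s=0$.

Suppose that $i$ submits the list $(s,t)$. Condition on the others' lists and on the relative order of the other first-round applicants at each school. She is admitted to $s$ with probability $a=\min\{1,q_s/(N_s^{-i}+1)\}$. If she is rejected, round~$1$ ends for the others as if she were absent. The relative order of the second-round applicants at $t$ is still uniform, so she is then admitted to $t$ with probability $b=\min\{1,(q_t-N_t^{-i})^+/(M_t^{-i}+1)\}$.

By Step~1, with probability at least $1-3\eps$ we have both $a\ge\pi_s$ and $b\ge\rho_t$. On that event, since $v_s>\theta$,
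\[
av_s+(1-a)bv_t\ge av_s+(1-a)\theta\ge\pi_sv_s+(1-\pi_s)\theta.
\]
The deviation is not profitable, so $\pi_sv_s+(1-\pi_s)\theta\le1$. This is~\eqref{eq:value}.

\emph{Step 3: Gains are expensive.}
Let $r=\sum_sx_{is}v_s=(1-3\eps)r_i(x)$. We show that
\begin{equation}\label{eq:spend}
\sum_sx_{is}P_s\ge c_\beta(r).
\end{equation}
We may assume that $r>1$. Then $\theta<1$, by~\eqref{eq:value}. Put $\lambda=\min\{1,\beta/\theta\}$, with $\lambda=1$ if $\theta=0$. Treat being unmatched as an outcome with value and price $0$. Every outcome $s$ satisfies
\begin{equation}\label{eq:pointwise}
P_s\ge\lambda+\frac{v_s-1}{1-\theta},
\end{equation}
as the following three cases show.
\begin{enumerate}
\item If $v_s\le\theta$, the right-hand side is at most $\lambda-1\le0$.
\item If $P_s\ge1$, then $P_s\ge1/\pi_s$. By~\eqref{eq:value}, the right-hand side is at most $\lambda+1/\pi_s-1\le P_s$.
\item Suppose that $v_s>\theta$ and $P_s<1$. Then $\bar N_s<q_s$, so $\rho_s>0$ and $v_s\le1$. From $\rho_sv_s\le\theta<v_s$ we get $\rho_s<1$ and $\theta>0$. Hence
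\[
P_s=\frac{\bar N_s}{q_s}\cdot1+\Bigl(1-\frac{\bar N_s}{q_s}\Bigr)\cdot\frac\beta{\rho_s}.
\]
This convex combination is less than $1$, so it is at least $\beta/\rho_s$. Therefore
\[
P_s\ge\frac\beta{\rho_s}\ge\frac{\beta v_s}\theta\ge\lambda v_s\ge\lambda-\frac{1-v_s}{1-\theta}.
\]
\end{enumerate}
Averaging~\eqref{eq:pointwise} over her outcome gives $\sum_sx_{is}P_s\ge\lambda+(r-1)/(1-\theta)$. If $\lambda=1$, this is at least $r$. Otherwise $\lambda=\beta/\theta$, and we use
\begin{equation}\label{eq:cs}
\inf_{0<\theta<1}\Bigl(\frac{r-1}{1-\theta}+\frac\beta\theta\Bigr)=\bigl(\sqrt{r-1}+\sqrt\beta\bigr)^2.
\end{equation}
This proves~\eqref{eq:spend}. Summing it over $i\in J$ and applying~\eqref{eq:budget} proves the lemma.
\end{proof}

\begin{remark}
Suppose that utilities and sophistication are private information, independent across students. Lists are then still independent, and each sophisticated type has the same deviations. The proof therefore applies to every Bayes--Nash equilibrium, with interim ratios and with the left-hand side replaced by its expectation.
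\end{remark}

For sufficiency we generalize Example~\ref{ex:main}. A \emph{plan} is a finite collection of groups, some of which are designated as \emph{hedging}. Group $g$ has a rational mass $\mu_g>0$ and rational parameters $\theta_g\in[0,1)$ and $d_g\ge0$. Hedging groups have $\theta_g>0$. We require
\begin{equation}\label{eq:plan}
\sum_g\mu_g=1,\qquad\sum_g\mu_gd_g=1,\qquad\sum_{g\text{ hedging}}\frac{\mu_g}{\theta_g}\le1.
\end{equation}
The \emph{target} of group $g$ is
\[
r_g=\begin{cases}(1-\theta_g)d_g+1,&g\text{ hedging},\\(1-\theta_g)d_g+\theta_g,&\text{otherwise}.\end{cases}
\]
Under BM, a member of $g$ will derive a share $1-\theta_g$ of her utility from a chance at a prize, and a share $\theta_g$ from her fallback. DA will multiply her chance at a prize by $d_g$. For a hedger, it will also turn an uncertain fallback into an almost certain one.

\begin{lemma}[DA Realizes Every Plan]\label{lem:realize}
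Fix a plan and $\delta>0$. Declare any collection of non-hedging groups with $d_g=0$ to be sincere, and all other groups to be sophisticated. There are markets with a fixed number of schools and arbitrarily large $n$, with $\mu_gn$ students in each group $g$, that have a pure equilibrium in which $|r_i^{\DA}-r_g|\le\delta$ for every group $g$ and every member $i$ of $g$.
\end{lemma}

The proof is in Appendix~\ref{app:proofs}. The next lemma shows that plans are dual to the inequalities~\eqref{eq:law}.

\begin{lemma}[From Inequalities to Plans]\label{lem:plan}
Let finitely many masses $w_j>0$, summing to $1$, and values $t_j\in(0,\infty)\setminus\{1\}$ satisfy $\sum_jw_jc_\beta(t_j)<1+\beta$ for all $\beta\in[0,1]$. For every $\delta>0$ there is a plan that consists of one extra group of mass at most $\delta$ and, for each $j$, some groups with total mass within $\delta$ of $w_j$ and targets within $\delta$ of $t_j$. The groups with $t_j<1$ can be taken to be non-hedging with $d_g=0$. Alternatively, all $d_g$ can be taken to be positive.
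\end{lemma}

\begin{proof}
For $t_j<1$, use a non-hedging group with $\theta=t_j$ and $d=0$. For $t_j>1$, we may use a non-hedging group with $\theta=0$ and $d=t_j$. We may also use a hedging group with any $\theta\in(0,1)$ and $d=(t_j-1)/(1-\theta)$. Per unit of mass, these options contribute the vectors
\[
(t_j,0)\qquad\text{and}\qquad\Bigl(\frac{t_j-1}{1-\theta},\frac1\theta\Bigr)
\]
to the last two sums in~\eqref{eq:plan}. Let $C\subset\mathbb R^2$ be the set of total contributions obtained by splitting each mass among finitely many options. This set is convex.

Suppose that $C$ misses the open quadrant $\{y:y_1<1,\ y_2<1\}$. By separation, there are $a,b\ge0$, not both zero, with $ay_1+by_2\ge a+b$ on $C$. Since $C$ contains a point with $y_2=0$, we have $a>0$, and we normalize $a=1$. By~\eqref{eq:cs}, the infimum of $y_1+by_2$ over $C$ is $\sum_jw_jc_\beta(t_j)$ with $\beta=\min\{b,1\}$. This is less than $1+\beta\le1+b$, a contradiction.

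So some split makes both sums strictly less than $1$. Perturb it slightly so that all parameters are rational and the masses sum to slightly less than $1$. In doing so we can either keep the zero values of $d$ or make them positive. Assign the remaining mass to a non-hedging group with $\theta=0$, and choose its $d$ so that $\sum_g\mu_gd_g=1$.
\end{proof}

We can now combine the three lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider a large-market sequence, with arbitrary random assignments, along which $|J|/n\to\sigma$ and the ratios in $J$ converge in distribution to $F$. Since $\eps\to0$, the ratios multiplied by $1-3\eps$ have the same limit. As $c_\beta$ is nonnegative and lower semicontinuous, Lemma~\ref{lem:bound} and the portmanteau theorem give $\sigma\int c_\beta\,dF\le1+\beta$.

Conversely, let $(\sigma,F)$ satisfy~\eqref{eq:law}. Approximate $F$ by a distribution with finite support in $(0,\infty)\setminus\{1\}$, by truncating and rounding down values above $1$ and moving the other values slightly within $(0,1)$. This does not increase any $\int c_\beta\,dF$. Then move a small fraction of every atom to $1/2$, so that all the inequalities become strict. Give this distribution total mass $\sigma$. If $\sigma<1$, add a separate atom at $1/2$ with mass $1-\sigma$, whose groups will be sincere. Apply Lemma~\ref{lem:plan} and then Lemma~\ref{lem:realize}, taking $n$ large relative to $m$. Letting all approximation errors tend to zero gives the required sequence.
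\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tail}]
For the first part, take $\beta=z/(4-z)$. Then $1+\beta=z\gamma(z)$ and $\gamma(z)-1=(1-\beta)^2/(4\beta)$. The second identity implies that $c_\beta(r)=r$ for $r\ge\gamma(z)$. So either $(1-3\eps)t<\gamma(z)$, or Lemma~\ref{lem:bound} gives $z(1-3\eps)t\le z\gamma(z)(1+2\eps)$. The claim follows in both cases.

For the second part, use a non-hedging group with $(\mu,\theta,d)=(z/2,\,0,\,\gamma(z))$ and a hedging group with
\[
(\mu,\theta,d)=\Bigl(\frac z2,\ \frac z2,\ \frac{\gamma(z)-1}{1-z/2}\Bigr).
\]
If $z<1$, add a sincere group with $(\mu,\theta,d)=(1-z,\,1/2,\,0)$. These groups satisfy~\eqref{eq:plan}, and both sophisticated groups have target $\gamma(z)$. Apply Lemma~\ref{lem:realize}.
\end{proof}

Lemma~\ref{lem:bound} uses the best-response property of sophisticated students. Without that property, no restriction survives.

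\begin{theorem}[The Losses of Sincere Students Are Unrestricted]\label{thm:sincere}
Let $\sigma\in[0,1)$ and let $G$ be any probability distribution on $[0,\infty)$. There is a sequence of markets with $m/n\to0$ and $|J|/n\to\sigma$ such that, for every choice of equilibria, the empirical distribution of the sincere students' loss ratios converges weakly to $G$.
\end{theorem}

The proof is in Appendix~\ref{app:proofs}.

\section{Relative Gains: Everyone Sincere vs.\ Everyone Sophisticated}\label{sec:relative}

\citet{bgr} interpret their sincerity advantage as a statement about populations. Lemma~\ref{lem:bound} limits any such advantage. If a population becomes sincere and the other students move to a new equilibrium, the result is a random assignment. So in a large market, sophisticated students who make up a share $z$ of the market cannot all gain more than a factor $\gamma(z)+o(1)$ in this way.

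When the whole market becomes sincere, the restrictions of Lemma~\ref{lem:bound} are again the only ones. Let $r_i^{\mathrm{sinc}}=r_i(x)$, where $x$ is the outcome of BM when all students are sincere.

\begin{theorem}[The Possible Gains from Collective Sincerity]\label{thm:relative}
A probability distribution $F$ on $[0,\infty)$ is the weak limit of the empirical distribution of the ratios $r_i^{\mathrm{sinc}}$, along some large-market sequence in which all students are sophisticated, if and only if $F$ satisfies~\eqref{eq:law} with $\sigma=1$.
\end{theorem}

In particular, almost every student can gain a factor approaching $4/3$ if all students stop strategizing, and no larger factor is possible. The force at work differs from the crowding-out effect of \citeauthor{bgr}, since no strategic students remain to be deterred. A sophisticated student skips schools that are already full and competes for any remaining seat that is of some use to her. A sincere student wastes rounds on full schools. This delay can leave the remaining seats to the students who depend on them. The proof is in Appendix~\ref{app:proofs}.

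\section{What Drives the Bounds}\label{sec:drivers}

\subsection{The Source of Losses: First-Round Odds vs.\ Second-Round Congestion}

The last two constraints in~\eqref{eq:plan} describe two ways to lose from BM.

The first is a transfer. Every student has one first-round application, even if she has little at stake in it. Moving her chance of admission to someone else can benefit that student greatly. This effect alone cannot make everyone lose. Indeed, suppose that no school has $0<\rho_s<1$ in the proof of Lemma~\ref{lem:bound}. Then the third case of Step~3 never occurs, and~\eqref{eq:pointwise} holds with $\lambda=1$ and $\beta=0$. Hence the values $(1-3\eps)r_i(x)$, $i\in J$, that exceed $1$ sum to at most $(1+2\eps)n$. In an all-sophisticated large market, the students then cannot all lose by a fixed factor above~$1$.

The second is congestion. A hedger gives up a sure seat in order to try for a prize, and then competes for that seat with students who barely want it. This is a form of the loss of options identified by \citeauthor{bgr}. It is limited because the hedger could have taken the seat in round~$1$, and because each competitor has only one second-round application. The factor $4/3$ comes from combining the two effects.

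\subsection{The Role of the Assumptions: Small Schools and Several Priority Classes}

The inequality for $\beta=0$ holds in every finite market, with no error term. It therefore covers the one-seat schools of \citeauthor{bgr}

\begin{proposition}[A Bound for All Markets]\label{prop:all}
For every market, equilibrium, and random assignment $x$, we have $\sum_{i\in J}(r_i(x)-1)^+\le n$. In particular, if all students are sophisticated, then no random assignment more than doubles every student's utility. The same holds when BM uses one common lottery at all schools.
\end{proposition}

\begin{proof}
By Jensen's inequality, listing $s$ first gets student $i$ into $s$ with probability at least
\[
\E\min\Bigl\{1,\frac{q_s}{N_s^{-i}+1}\Bigr\}\ge\E\frac{q_s}{q_s+N_s}\ge\frac{q_s}{q_s+\E N_s}.
\]
Thus $u_i(s)/U_i\le1+\E N_s/q_s$ for $i\in J$, and so $(r_i(x)-1)^+\le\sum_sx_{is}\E N_s/q_s$. Summing over $i$ gives at most $\sum_s\E N_s\le n$.
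\end{proof}

The factor $4/3$, however, does require many students per school.

\begin{example}[Small Schools Allow Larger Losses]
Arrange $m\ge3$ one-seat schools in a cycle, and let there be $m$ pairs of students. For a small $\eta>0$, both members of pair $j$ value school $j$ at $2$, school $j+1$ at $3-\eta$, and all other schools at $0$. It is an equilibrium for pair $j$ to list only school $j$. This gives utility $1$, whereas applying first to school $j+1$ gives $(3-\eta)/3$. Assigning school $j+1$ to a random member of pair $j$ multiplies every utility by $(3-\eta)/2$.
\end{example}

A single priority class is also needed, as the logic of \citet{es2006} shows. Take two neighborhoods of equal size, each with a school that exactly fits its residents and gives them priority. Every student values the other neighborhood's school at $1$ and her own at $\eta$. It is an equilibrium of BM for everyone to rank her own school first, and then every loss ratio is $1/\eta$.

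\section{Conclusion}\label{sec:conclusion}

With one priority class and many students per school, the risks of choosing between BM and DA are asymmetric. For sophisticated students, the losses from BM obey~\eqref{eq:law}, while the gains from BM can be arbitrarily large for almost all of them. For sincere students, every distribution of gains and losses is possible. So the efficiency case for BM holds up to a sharp constant without assumptions on preferences, but it offers no guarantee to families that do not strategize.

Three questions remain open. We have characterized the distribution of losses in each population separately, but not which pairs of distributions can occur together. Our exact results assume independent lotteries; when BM uses a common lottery we have proved only the bound of Proposition~\ref{prop:all}. Finally, without a restriction on the number of schools, the largest factor by which a random assignment can improve on an equilibrium for all students in an all-sophisticated market is known here only to lie between $3/2$ and $2$.

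\appendix
\section{Omitted Proofs}\label{app:proofs}

The proofs of Lemma~\ref{lem:realize} and Theorem~\ref{thm:relative} use the same family of markets. Fix a plan, an integer $K\ge1$, and a small $\eta>0$. Let $n\to\infty$ along values for which all the counts below are integers. The notation $o(1)$ refers to this limit. Constants in $O(\eta)$ depend only on the plan.

\paragraph{Schools}
There is a \emph{safe school} with $n$ seats. For each hedging group $h$, there are $K$ \emph{middle schools of level $h$}, with $\mu_hn/K$ seats each. There are also \emph{prize schools}, whose number and capacities do not depend on $n$.

\paragraph{Students}
Group $g$ has $\mu_gn$ students. Each member of a hedging group $h$ has a \emph{home middle school} of level $h$. So do $\mu_h(1/\theta_h-1)n$ non-hedgers. By~\eqref{eq:plan}, these sets of non-hedgers can be chosen to be disjoint, and we choose them to contain fixed fractions of each group. Each middle school of level $h$ is home to $\mu_hn/(\theta_hK)$ students.

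Every student also has a \emph{home prize}, and each prize is home to a fixed positive fraction of the students. Let $p_a$ be the capacity of prize $a$ divided by the number of students to whom it is home. Thus $p_a$ is of order $1/n$.

\paragraph{Utilities}
A member of group $g$ values her home prize $a$ at $(1-\theta_g)/p_a$. She values every other prize $a'$ at no more than $(1-\eta)(1-\theta_g)/p_{a'}$. A hedger values her home middle school at $1-\eta$, and the other middle schools of her level at distinct values in $(1-3\eta,1-2\eta)$. A non-hedger values the safe school at $\theta_g$, and her home middle school, if she has one, at $\theta_g+\eta$. All other utilities are zero.

\begin{lemma}\label{lem:template}
For small $\eta$ and large $n$, it is an equilibrium for each student to list her home prize, then her home middle school if she has one, and then the safe school if it is acceptable. In this equilibrium $U_i=1+O(\eta)+o(1)$ for every $i$.
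\end{lemma}

\begin{proof}
Consider this profile or any unilateral deviation from it. Every prize $a$ fills in round~$1$ and admits each applicant with probability $(1+o(1))p_a$. Every middle school of level $h$ fills in round~$2$ and admits each applicant of that round with probability $\theta_h+o(1)$. After round~$2$, only the safe school has seats.

Suppose that a member of $g$ lists a prize first. Up to $o(1)$, the prize contributes $1-\theta_g$ to her utility if it is her home prize, and at most $(1-\eta)(1-\theta_g)$ otherwise. She is rejected with probability $1-o(1)$. Her utility after rejection is as follows, again up to $o(1)$.
\begin{itemize}
\item A hedger gets $\theta_g(1-\eta)$ by listing her home middle school second, and at most $\theta_g(1-2\eta)$ otherwise.
\item A non-hedger with a home middle school of level $h$ gets $\theta_g+\theta_h\eta$ from the prescribed continuation, and at most $\theta_g$ with any other second entry.
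\item Any other non-hedger gets $\theta_g$, which is exactly the most that she can get.
\end{itemize}
The prescribed list therefore gives a hedger $1-\theta_g\eta+o(1)$, and a non-hedger between $1-o(1)$ and $1+\eta+o(1)$.

A student who lists a non-prize school first is admitted to it. This gives a hedger at most $1-\eta<1-\theta_g\eta$, and a non-hedger at most $\theta_g+\eta<1$. All the strict gaps above are independent of $n$. From round~$3$ on, taking the safe school when it is acceptable is exactly optimal. Hence the prescribed list is a best response for large $n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:realize}]
Use $K$ one-seat prizes. Index the prizes, and the middle schools of each level, by the integers modulo $K$. A \emph{cell} is a set of students who share a group and the level of their home middle school, with ``none'' counted as a level. Divide each cell evenly among the $K$ indices. A student with index $k$ has home prize $k$ and, where applicable, home middle school $k$ of her level. Thus $p_a=p=K/n$ for every prize.

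Let
\[
\ell_g=\max\Bigl\{1,\Bigl\lceil Kd_g/\max_{g'}d_{g'}\Bigr\rceil\Bigr\},\qquad\bar\ell=\sum_g\mu_g\ell_g.
\]
By~\eqref{eq:plan}, $\ell_g/\bar\ell\to d_g$ as $K\to\infty$. A member of $g$ with index $k$ finds acceptable the prizes $k,\dots,k+\ell_g-1$. Her non-home prizes have distinct utilities between $(1-2\eta)(1-\theta_g)/p$ and $(1-\eta)(1-\theta_g)/p$. Choose all utilities in a cell to be invariant under rotation of the indices. Members of a cell then have equal DA probabilities of getting a prize, and equal probabilities of being unmatched.

Take the equilibrium of Lemma~\ref{lem:template}. Non-hedgers with $d_g=0$ have one acceptable prize, so their prescribed lists are truthful and they may be declared sincere. It remains to compute utilities under DA.

\emph{Prizes.} For large $n$, each student ranks her acceptable prizes above all other schools. Each prize is acceptable to $D=n\bar\ell/K$ students. The one among them with the highest lottery number at that prize is never rejected by it, so she receives some prize. A member of $g$ therefore receives a prize with probability at least
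\[
1-(1-1/D)^{\ell_g}=(1-o(1))\,\ell_g/D.
\]
The numbers $\ell_g/D$ sum over all students to $K$, which is the number of prize seats. Every cell is a fixed positive fraction of the market, so the probability equals $(1+o(1))\ell_g/D$ in every cell. Since $\ell_g/D=p\,\ell_g/\bar\ell$, prizes contribute
\[
(1-\theta_g)\,\ell_g/\bar\ell+O(\eta)+o(1)
\]
to her expected utility.

\emph{Other schools.} A non-hedger who gets no prize has utility between $\theta_g$ and $\theta_g+\eta$. A hedger who gets a middle school has utility $1-O(\eta)$. We show that hedgers are rarely unmatched.

Fix a hedging group $h$. Let $X$ be the set of its unmatched members, and let $y=|X|/(\mu_hn)$. Suppose that $X$ is nonempty, and let $t_k$ be the highest lottery number of a member of $X$ at the $k$th middle school of level $h$. That school rejected all of $X$. So it is full, and everyone it admits has a number above $t_k$. The level has $\mu_hn$ seats, so students outside $h$ hold at least $|X|$ of them. Each school of the level is acceptable to at most $n/K$ students outside $h$.

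By the Glivenko--Cantelli theorem, the empirical distribution functions of the lottery numbers converge uniformly, both in one dimension and in $K$ dimensions. We may therefore evaluate them at the random thresholds $t_k$. With errors that tend to zero in probability,
\[
\mu_hy\le\frac1K\sum_k(1-t_k)+o(1),\qquad
y\le\prod_kt_k+o(1)\le e^{-\sum_k(1-t_k)}+o(1).
\]
Thus $y\le e^{-K\mu_hy}+o(1)$. Given $\xi>0$, choose $K$ with $e^{-K\mu_h\xi}<\xi$. Then $\Pr[y>\xi]\to0$. Group $h$ is a single cell, so each of its members is unmatched with probability at most $\xi+o(1)$.

Choosing $\eta$ small, $K$ large, and then $n$ large makes every $U_i$ arbitrarily close to $1$, and the DA utility of every member of $g$ arbitrarily close to $r_g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:relative}]
Necessity is part of Theorem~\ref{thm:main}. For sufficiency, approximate $F$ as in the proof of that theorem, and use Lemma~\ref{lem:plan} to obtain a plan with all $d_g>0$. It suffices to realize its targets, up to an arbitrarily small error, for all but an arbitrarily small share of the students.

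Take $K=1$ and an integer $L\ge4$. Divide each group evenly among \emph{floors} $1,\dots,L$. For every floor $f$ and group $g$, create a prize $a_{f,g}$ with $Q2^{-f}\mu_gd_g$ seats, where the fixed integer $Q$ makes all these capacities integral. Make $a_{f,g}$ the home prize of a fraction $\mu_gd_g$ of the students on floor $f$, chosen regardless of their groups. This is possible by~\eqref{eq:plan}. All prizes on floor $f$ then have $p_a=p_f=Q2^{-f}L/n$.

A member of $g$ on a floor $f<L$ also values $a_{f+1,g}$, at $(1-\eta)(1-\theta_g)/p_{f+1}$. Since $p_{f+1}=p_f/2$, this is her favorite school. Finally, give students up to two further acceptable prizes, from floors $2,\dots,L$ and with utilities $2$ and $3$, so that each hedger has exactly two acceptable prizes and each non-hedger has exactly three. Lemma~\ref{lem:template} applies for large $n$, and gives an equilibrium with $U_i=1+O(\eta)+o(1)$.

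Now let everyone be sincere. All prizes on floors $2,\dots,L$ fill in round~$1$. Consider a member of $g$ on a floor $f$ with $2\le f\le L-2$. The applicants to her favorite prize $a_{f+1,g}$ are exactly the $\mu_gn/L$ members of $g$ on her floor. She is admitted with probability $d_gp_{f+1}$, which contributes $(1-\eta)(1-\theta_g)d_g$ to her utility. Her other acceptable prizes are full when she reaches them.

Hedgers reach their middle schools in round~$3$, whereas non-hedgers do not do so before round~$4$. The middle school of level $h$ has room for all of group $h$. So a hedger without a prize gets $1-\eta$, and a non-hedger without a prize gets between $\theta_g$ and $\theta_g+\eta$.

Thus $r_i^{\mathrm{sinc}}=r_g+O(\eta)+o(1)$ for every member $i$ of $g$ outside floors $1$, $L-1$, and $L$. The excluded students are a share $3/L$ of the market. Take $\eta$ small, $L$ large, and then $n$ large.
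\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sincere}]
Give the sophisticated students a separate school with room for all of them, and make it their only acceptable school. They rank it first in every equilibrium, so they do not affect the rest of the market.

Fix $L$ and let $Q\to\infty$. There are $L$ cohorts of $N=Q^{L+1}$ sincere students, and school $s_j$ has $Q^j$ seats for $j=1,\dots,L$. A student in cohort $\ell$ has
\[
u_i(s_\ell)=1,\qquad u_i(s_j)=z_iQ^{\ell-j}\quad\text{for }j>\ell,
\]
and no other acceptable school. The numbers $z_i>0$ come from a finite set that does not depend on $Q$. For large $Q$, the whole cohort submits the list $s_\ell,s_{\ell+1},\dots,s_L$. Under BM, each cohort fills its own school in round~$1$, so $U_i=Q^\ell/N$.

Under DA, school $s_j$ is acceptable to $jN$ students. Each of them is among the best $Q^j$ of these at $s_j$ with probability $Q^j/(jN)$. In that event she gets $s_j$ or a school that she prefers. The schools that she prefers have $O(Q^{j-1})$ seats in total. By symmetry within her cohort, she gets one of them with probability $O(Q^{j-1}/N)$. Hence she gets $s_j$ with probability at least $(1-o(1))Q^j/(jN)$. These lower bounds add up to $(1-o(1))$ times the capacity of $s_j$, so they are asymptotically exact in every cohort. It follows that
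\[
r_i^{\DA}\longrightarrow\frac1\ell+z_i\sum_{j=\ell+1}^L\frac1j.
\]
If $\sqrt L<\ell<L$, a suitable $z_i$ makes this limit any prescribed value above $1/\sqrt L$. These cohorts contain all but a vanishing share of the sincere students as $L\to\infty$. Approximating $G$ by finitely supported distributions on $(1/\sqrt L,\infty)$, and taking $Q$ large for each $L$, proves the theorem.
\end{proof}

\end{document}
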